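\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wg}{{\rm g}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bf The Lorentzian limit of lapse-Wick-rotated semigroups\\
without essential self-adjointness}
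\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phase rotation of the lapse turns the d'Alembertian of a foliated spacetime into the generator of an analytic semigroup. Banerjee and Niedermaier showed that this semigroup has a weak-star Lorentzian limit if the d'Alembertian is essentially self-adjoint. We determine what holds without that hypothesis. On every foliated spacetime the limit exists strongly for almost every constant rescaling of the lapse, and it is a contraction semigroup solving the Schr\"odinger equation. The exceptional rescalings form a $G_{\delta\sigma}$ set of measure zero. This is sharp: in each spacetime dimension at least three, every such set is exactly the exceptional set of a globally hyperbolic, geodesically complete spacetime. In particular the Lorentzian limit can fail to exist, even weakly and even with compact Cauchy surfaces.
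\end{abstract}

\tableofcontents

\section{Introduction}

Consider a smooth manifold $M=\R\times\Sigma$ of dimension $1+d$, with the pair of metrics
\begin{equation}\label{adm}
g^\pm=\pm N^2dt^2+\wg_{ab}(dx^a+N^adt)(dx^b+N^bdt)\,.
\end{equation}
Given a smooth bounded potential $V\geq0$, put $\cD_\pm=-\nabla_\pm^2+V$. The rotation $N\mapsto e^{-i\theta}N$ of the lapse \cite{BN1} leads to the operators
\begin{equation}\label{dth}
\Delta_\theta=-\sin\theta\,\cD_+-i\cos\theta\,\cD_-\,,\qquad 0<\theta<\pi\,.
\end{equation}
Banerjee and Niedermaier \cite{BN} proved that $\Delta_\theta$, with Dirichlet domain, generates an analytic contraction semigroup on $L^2(M)$. Their Theorem 5.1 describes the Lorentzian limit: \emph{if $\cD_-$ is essentially self-adjoint on $C_c^\infty(M)$}, then $e^{s\Delta_\theta}\to e^{-is\overline\cD_-}$ in the weak-star topology as $\theta\to0^+$.

The hypothesis is a serious restriction. It has been verified under asymptotic and non-trapping conditions \cite{Vasy,NT}, but Kami\'nski \cite{Kam} showed that it does not follow from global hyperbolicity and geodesic completeness. The semigroups $e^{s\Delta_\theta}$ are defined regardless. One would therefore like to know whether they \emph{always} converge, so that Wick rotation selects a Lorentzian evolution on every foliated spacetime. We show that they do not, and we find the exact extent of the failure.

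The answer involves one real parameter. For $c>0$, let $\cD^c_\pm$ and $\Delta^c_\theta$ be the operators obtained by replacing $N$ with $cN$. One may think of $c$ as the speed of light. Define the \emph{exceptional sets}
\begin{equation}\label{exc}
\begin{aligned}
\cE&:=\{c>0\mid\text{for some $s>0$, $e^{s\Delta^c_\theta}$ has no strong limit as }\theta\to0^+\}\,,\\
\cE_{\rm w}&:=\{c>0\mid\text{for some $s>0$, $e^{s\Delta^c_\theta}$ has no weak limit as }\theta\to0^+\}\,.
\end{aligned}
\end{equation}
For contractions the weak and weak-star operator topologies agree. Recall that a $G_{\delta\sigma}$ set is a countable union of countable intersections of open sets. Our results are as follows; see Theorems \ref{thae} and \ref{thsharp} and Corollary \ref{corsym}.
\begin{itemize}
\item[(a)] On every spacetime \eqref{adm}, $\cE_{\rm w}\subseteq\cE$ are $G_{\delta\sigma}$ sets of Lebesgue measure zero. For $c\notin\cE$ the limit is locally uniform in $s$, and it is a contraction semigroup whose generator extends $-i\cD^c_-$.
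\item[(b)] Conversely, let $d\geq2$ and let $E\subset(0,\infty)$ be any $G_{\delta\sigma}$ set of measure zero. There is a globally hyperbolic, geodesically complete spacetime with $V=0$ and $\cE=\cE_{\rm w}=E$. On it, none of the limits with $c\notin E$ is unitary.
\item[(c)] The set $\cE$ is empty for all static spacetimes and all spatially flat cosmologies with leaves $\R^d$. With leaves $\T^d$, $d\geq2$, it can contain any given null set.
\item[(d)] On every spacetime, $e^{s\Delta_\theta}$ is an explicit average over $c$ of the Lorentzian limits and their adjoints. This includes the heat semigroup of $g^+$.
\end{itemize}
Thus (a) and (b) characterize the sets on which the Lorentzian limit can fail.

We briefly place these results among earlier ones. Under the hypothesis of \cite{BN} the convergence is in fact strong, which is a routine consequence of the Trotter--Kato theorem. For (a) we adapt an idea of Nelson \cite{Nelson}. He continued the heat semigroup of a singular potential analytically in the mass and obtained a Schr\"odinger evolution, not always unitary, for almost every real mass. Here the complex lapse takes the place of the complex mass. Other positive results on rotating the lapse assume a static or asymptotically static geometry: see Derezi\'nski and Siemssen \cite{DS} for Feynman propagators and Amar \cite{Amar} for Dirac indices.

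Most of the work goes into (b). Its function theoretic input is Kolesnikov's description of the sets where a bounded analytic function has no radial limit \cite{Kol}. We encode such a function in a string with point masses, following Stieltjes and Krein \cite{KK}, and then encode the string in the scale factors of a metric. The use of narrow spikes to combine classical completeness with quantum incompleteness goes back to Rauch and Reed \cite{RR} and also underlies \cite{Kam}. Those examples concern the non-uniqueness of self-adjoint extensions. We need in addition to control, for all $c$ at once, which boundary conditions are approached as $\theta\to0^+$.

Section \ref{sec2} proves (a), (d) and the first half of (c). Section \ref{sec3} constructs the spacetimes and reduces their analysis to an ordinary differential operator, which is treated in Section \ref{sec4}. The string is constructed in Appendix \ref{app}.

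\section{The limit for almost every scale of the lapse}\label{sec2}

\subsection{Background: approximation and boundary values}

We write $\C_+$ for the open upper half plane. Inner products are antilinear in the first argument. Three published results will be used.

{\bf Trotter--Kato theorem} (\cite{EN}, Thm.~III.4.9). {\it Let $G_n$ generate strongly continuous contraction semigroups, and let $\lambda>0$. If $(\lambda-G_n)^{-1}$ converges strongly to an operator $R$ with dense range, then $R=(\lambda-G)^{-1}$ for the generator $G$ of a strongly continuous contraction semigroup, and $e^{sG_n}\to e^{sG}$ strongly, locally uniformly in $s\geq0$.}

{\bf Fatou's theorem} (\cite{SNF}, Ch.~V). {\it A bounded holomorphic function on $\C_+$ with values in a separable Hilbert space has non-tangential limits in norm at almost every real point. It is the Poisson integral of these limits.}

{\bf Kolesnikov's theorem} \cite{Kol}. {\it For each $G_{\delta\sigma}$ subset of the unit circle of measure zero there is a bounded holomorphic function on the disc whose radial limit fails to exist at exactly the points of that set.}

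By Lindel\"of's theorem, a bounded holomorphic function with a limit along one curve ending at a boundary point has a non-tangential limit there. Hence Kolesnikov's theorem also holds for vertical limits in $\C_+$.

The following consequence of the Trotter--Kato theorem applies both to $\theta\to0^+$ and to sequences $\theta_n\to0^+$.

\begin{lemma}\label{lmtk}
Let $G_\theta$ generate strongly continuous contraction semigroups. Suppose that $G_\theta u\to G_0u$ for all $u$ in a dense subspace contained in all the domains. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\lambda-G_\theta)^{-1}$ converges strongly for one $\lambda>0$;
\item[\rm(ii)] it does so for all $\lambda>0$;
\item[\rm(iii)] $e^{sG_\theta}$ converges strongly for all $s\geq0$.
\end{itemize}
In that case the convergence in {\rm(iii)} is locally uniform, and the limit is a strongly continuous contraction semigroup whose generator extends $G_0$. Moreover, if $P_\theta$ are bounded, converge in norm, and $G_\theta+P_\theta$ also generate contraction semigroups, then the conditions hold for $G_\theta+P_\theta$ iff they hold for $G_\theta$.
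\end{lemma}

{\it Proof.} If $R$ is the limit in (i), then $R(\lambda-G_0)u=u$ on the dense subspace. So $R$ has dense range, and the Trotter--Kato theorem gives (iii) and the description of the limit. The Laplace transform shows that (iii) implies (ii). The last statement follows from the Neumann series for $(\lambda-G_\theta-P_\theta)^{-1}$ with $\lambda$ large. \qed

\subsection{Holomorphic dependence on the lapse}

{\bf Standing assumptions.} These are the assumptions of \cite{BN}. The manifold $\Sigma$ is second countable and has no boundary, the fields in \eqref{adm} are smooth, $N>0$, $\wg_{ab}$ is Riemannian, and $V$ is smooth, bounded and non-negative. No completeness is assumed. The space $L^2(M)$ refers to $d\mu_g=N\sqrt{\wg}\,dt\,d^dx$, and $H^1_0(M)$ is the closure of $C_c^\infty(M)$ in the Sobolev norm of $g^+$. Replacing $N$ by $cN$ multiplies the measure by a constant and leaves both spaces unchanged. The domain of $\Delta^c_\theta$ is $\{u\in H_0^1(M)\mid\Delta_\theta^cu\in L^2(M)\}$, and that of $\cD_-^c$ is $C_c^\infty(M)$.

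\begin{theorem}\label{thae}
Under the standing assumptions the following holds.
\begin{itemize}
\item[\rm(i)] The sets $\cE_{\rm w}\subseteq\cE$ are $G_{\delta\sigma}$ sets of Lebesgue measure zero.
\item[\rm(ii)] For $c\notin\cE$ there is a strongly continuous contraction semigroup $S_c$ such that
\[
e^{s\Delta^c_\theta}\to S_c(s)\,,\qquad e^{s\Delta^c_{\pi-\theta}}\to S_c(s)^*\qquad(\theta\to0^+)
\]
strongly, locally uniformly in $s\geq0$. Its generator is $-iH_c$, where $\overline{\cD^c_-}\subseteq H_c\subseteq(\cD_-^c)^*$.
\item[\rm(iii)] If $\cD_-^c$ is essentially self-adjoint, then $c\notin\cE$ and $S_c(s)=\exp(-is\overline{\cD^c_-})$. In this case $\|e^{s\Delta^c_\theta}-S_c(s)\|\geq1$ for all $s>0$ and $\theta\in(0,\pi)$.
\item[\rm(iv)] For $\theta\in(0,\pi)$, $s\geq0$ and $u\in L^2(M)$,
\begin{equation}\label{poisson}
e^{s\Delta_\theta}u=\frac{\sin\theta}{\pi}\int_0^\infty\!dc\,\Big[\frac{S_c(cs)u}{c^2-2c\cos\theta+1}+\frac{S_c(cs)^*u}{c^2+2c\cos\theta+1}\Big].
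\end{equation}
\end{itemize}
\end{theorem}

We first combine $c$ and $\theta$ into one complex variable. With $n=N^{-1}(\partial_t-N^a\partial_a)$, define on $H_0^1(M)$ the non-negative forms
\[
\fa(v,u)=\int\!d\mu_g\,\overline{nv}\;nu\,,\qquad
\fb(v,u)=\int\!d\mu_g\,\big(\wg^{ab}\partial_a\bar v\,\partial_bu+V\bar vu\big)\,.
\]
If $A$ and $B$ are the corresponding differential expressions, then $\cD^c_\pm=B\pm c^{-2}A$. For $z\in\C_+$ let
\begin{equation}\label{Gz}
G(z)=i(zB-z^{-1}A)\,,\qquad R(z)=(1-G(z))^{-1}\,,
\end{equation}
where $-G(z)$ is the operator of the form $iz^{-1}\fa-iz\fb$. The real part of this form is $\Im z\,(|z|^{-2}\fa+\fb)$, so the form is closed and sectorial. Hence $G(z)$ generates an analytic semigroup that is contractive for $s\geq0$.

For $\lambda>0$, the operator $\lambda-G(z)$ is an isomorphism from $H_0^1(M)$ onto its antidual and depends holomorphically on $z$. Thus $R(z)$ is holomorphic on $\C_+$, with $\|R(z)\|\leq1$. So is $e^{sG(z)}$, being the bounded strong limit of $(1-sG(z)/j)^{-j}$. Writing $\mathcal C$ for complex conjugation, one checks that
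\begin{equation}\label{sym}
G(ce^{i\theta})=c\Delta^c_{\pi-\theta}\,,\quad G(-ce^{-i\theta})=c\Delta^c_\theta\,,\quad G(-\bar z)=G(z)^*=\mathcal C\,G(z)\,\mathcal C\,.
\end{equation}
Lemma \ref{lmtk}, with the subspace $C_c^\infty(M)$, now gives
\begin{equation}\label{crit}
c\notin\cE\quad\Longleftrightarrow\quad R(ce^{i\theta})\text{ converges strongly as }\theta\to0^+\,.
\end{equation}

{\it Proof of Theorem \ref{thae}.} (i) Let $(u_j)$ be a sequence in $C_c^\infty(M)$ that is dense in $L^2(M)$. Apply Fatou's theorem to each $R(z)u_j$. The arc $ce^{i\theta}$ meets the real axis orthogonally, so \eqref{crit} shows that $\cE$ is a null set. By the Cauchy criterion,
\[
\cE=\bigcup_{j,k}\,\bigcap_l\,\Big\{c\;\Big|\;\exists\,\theta,\theta'\in(0,1/l):\ \|R(ce^{i\theta})u_j-R(ce^{i\theta'})u_j\|>1/k\Big\}\,,
\]
and the sets in braces are open.

The bound $\|\partial_se^{sG(z)}u_j\|\leq\|G(z)u_j\|$ shows that the functions $\langle u_{j'},e^{s\Delta^c_\theta}u_j\rangle$ are continuous in $c$, and equicontinuous in $s$ as $\theta$ varies. So weak convergence can be tested on countably many of them, with $s$ rational. The same formula then shows that $\cE_{\rm w}$ is a $G_{\delta\sigma}$ set.

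(ii) Lemma \ref{lmtk} provides $S_c$ and the inclusion $\overline{\cD_-^c}\subseteq H_c$. By \eqref{sym}, $e^{s\Delta^c_{\pi-\theta}}$ converges strongly to $\mathcal CS_c(s)\mathcal C$, and this operator equals $S_c(s)^*$. Therefore $H_c^*=\mathcal CH_c\mathcal C\supseteq\cD_-^c$, which gives $H_c\subseteq(\cD^c_-)^*$.

(iii) For $u\in C_c^\infty(M)$ we have $(1-\Delta_\theta^c)^{-1}(1+i\cD^c_-)u\to u$. The vectors $(1+i\cD_-^c)u$ are dense, so $c\notin\cE$, and (ii) identifies the limit.

Next, $e^{s\Delta^c_{\pi-\theta}}$ maps $L^2(M)$ boundedly into $H_0^1(M)$ for $s>0$. By Rellich's theorem and duality, $e^{s\Delta^c_\theta}\chi$ is compact for every $\chi\in C_c^\infty(M)$. An orthonormal sequence with supports in a fixed compact set is thus mapped to a null sequence by $e^{s\Delta_\theta^c}$. The unitary operator $S_c(s)$ maps it to unit vectors.

(iv) By (ii) and \eqref{sym}, the boundary values of $e^{sG(z)}u$ at $z=-c$ and $z=c$ are $S_c(cs)u$ and $S_c(cs)^*u$ for almost every $c>0$. Equation \eqref{poisson} is the Poisson formula at $z=-e^{-i\theta}$. \qed

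When the parameter $c$ can be scaled away, there are no exceptions at all.

\begin{corollary}\label{corsym}
The set $\cE$ does not depend on $V$. It is empty if $N^a=0$ and either
\begin{itemize}
\item[\rm(i)] $N$ and $\wg_{ab}$ are independent of $t$, or
\item[\rm(ii)] $\Sigma=\R^d$, and $N$ and $\wg_{ab}$ depend only on $t$.
\end{itemize}
\end{corollary}

{\it Proof.} The potential contributes the bounded term $izV$ to $G(z)$. By Lemma \ref{lmtk} we may take $V=0$. In case (i), the unitary dilation of $t$ by $\gamma>0$ preserves $H_0^1(M)$ and transforms $G(z)$ into $\gamma G(z/\gamma)$. In case (ii), the dilation of $x$ transforms $G(z)$ into $\gamma G(\gamma z)$. In both cases $\cE$ is invariant under all dilations of $(0,\infty)$. Being a null set, it is empty. \qed

\section{Spacetimes with a prescribed exceptional set}\label{sec3}

We now show that Theorem \ref{thae}(i) cannot be improved. Write $\T=\R/2\pi\mathbb Z$.

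\begin{theorem}\label{thsharp}
Let $d\geq2$, and let $E\subset(0,\infty)$ be a $G_{\delta\sigma}$ set of measure zero. There are smooth functions $\alpha,\beta:\R\to(0,\infty)$ for which the metric
\begin{equation}\label{metric}
g^-=-dt^2+\alpha(t)^2dx^2+\beta(t)^2f(x)^{\frac2{d-1}}|dy|^2\,,\qquad f(x)=\cosh^4(x/\sqrt3)\,,
\end{equation}
with $(x,y)\in\Sigma=\R\times\T^{d-1}$ and $V=0$, has the following properties.
\begin{itemize}
\item[\rm(i)] For every $c>0$, the metric with lapse $c$ is geodesically complete and globally hyperbolic, with the leaves as Cauchy surfaces.
\item[\rm(ii)] $\cE=\cE_{\rm w}=E$. For $c\in E$, the weak limit of $e^{s\Delta^c_\theta}$ fails to exist for every sufficiently small $s>0$.
\item[\rm(iii)] For $c\notin E$, the semigroup $S_c$ is not unitary.
\end{itemize}
If instead $f=1$ and $x\in\T$, so that $\Sigma=\T^d$, then {\rm(i)} still holds and
\[
\cE=\cE_{\rm w}=\{c>0\mid kc\in E\text{ for some integer }k\geq1\}\,.
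\]
\end{theorem}

{\bf Remarks.}

(i) The choice $E=\{1\}$ gives a complete, globally hyperbolic spacetime on which $e^{s\Delta_\theta}$ has no weak-star limit. Its leaves may be taken compact. By Corollary \ref{corsym}(ii), the limit does exist on the universal cover of the compact example.

(ii) Every null set lies in a dense $G_\delta$ null set. So the limit may fail for Baire-generic $c$, although it exists for almost every $c$.

\subsection{From a string to a metric}

By a \emph{string} we mean a measure $\sigma$ with masses $\sigma_j>0$ at points $0=\tau_0<\tau_1<\cdots$. Put $l_j=\tau_{j+1}-\tau_j$ and $\tau_\infty=\lim\tau_j$. A solution of
\begin{equation}\label{string}
-\psi''=\kappa\,\psi\,\sigma
\end{equation}
is continuous and affine between the $\tau_j$, and its derivative jumps by $-\kappa\sigma_j\psi(\tau_j)$ at $\tau_j$. Derivatives are taken left continuous. Thus the Cauchy data $\vec\psi=(\psi,\psi')^{\mathsf T}$ at $\tau_j$, including $\tau_0$, are those before the jump. Let $U_\kappa(\tau)$ be the fundamental matrix, so that $\vec\psi(\tau)=U_\kappa(\tau)\vec\psi(0)$ and $\det U_\kappa=1$.

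The proof of the next lemma is given in Appendix \ref{app}.

\begin{lemma}\label{lmstring}
For $E$ as in Theorem \ref{thsharp} there are a string with $\tau_\infty<\infty$, a constant $K$ and a holomorphic function $m$ on $\C_+$ with the following properties.
\begin{itemize}
\item[\rm(a)] $l_j\leq K/(j+1)$, and every solution of \eqref{string} with $\kappa>0$ satisfies
\[
\sum_{j\geq0}\frac{|\psi(\tau_j)|^2+|\psi(\tau_{j+1})|^2}{(j+1)^2\,l_j}<\infty\,.
\]
\item[\rm(b)] For $\kappa\in\C_+$ and $n\geq1$ there is a number $m_n(\kappa)$ such that the solution with $\vec\psi(0)=(m_n(\kappa),-1)^{\mathsf T}$ vanishes at $\tau_n$. Moreover $m_n(\kappa)\to m(\kappa)$ as $n\to\infty$.
\item[\rm(c)] For $\kappa>0$, the values $m(\kappa+i\eps)$ stay in a compact subset of $\C_+$ as $\eps\to0^+$. They converge iff $\sqrt\kappa\notin E$.
\end{itemize}
\end{lemma}

Fix such a string, and set
\[
w_j:=\frac{K^2}{(j+1)^2\,l_j^2}\geq1\,.
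\]
Choose a smooth function $w$ on $(-\infty,\tau_\infty)$ with $w=1$ for $\tau\leq0$, with $1\leq w\leq w_j$ on $[\tau_j,\tau_{j+1}]$, and with $w=w_j$ on the middle third of that interval.

We next smooth out the masses. Define
\begin{equation}\label{Lam}
\Lambda_j:=e^{1+j(\sigma_j+w_j)}\sup_{0\leq\kappa\leq j}\|U_\kappa(\tau_j)\|\,,
\end{equation}
and pick $0<\delta_j<\min\{1,l_j/3\}$ so small that
\begin{equation}\label{delta}
\delta_j\Lambda_j^2\,(2\sigma_j+w_j)\leq2^{-j}\,.
\end{equation}
Take smooth functions $\vartheta_j\geq0$ of integral one, supported in $I_j:=(\tau_j,\tau_j+\delta_j)$. The metric \eqref{metric} is defined by
\begin{equation}\label{scale}
q:=w+\sum_j\sigma_j\vartheta_j\,,\qquad\alpha:=\sqrt{w/q}\,,\qquad\beta:=q^{\frac1{2(d-1)}}\,,\qquad t:=\int_0^\tau\!\sqrt{w}\,.
\end{equation}
The $j$-th middle third has $t$-length $K/(3(j+1))$. These lengths have infinite sum, so $\tau\mapsto t$ is a diffeomorphism of $(-\infty,\tau_\infty)$ onto $\R$. Also $\beta\geq1$, and
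\begin{equation}\label{good}
\text{the set }\{t\mid\alpha(t)=1\}\text{ has infinite measure in both }t>0\text{ and }t<0\,.
\end{equation}

\subsection{Completeness and separation of variables}

Since $\alpha\beta^{d-1}=\sqrt w$, the volume form is $wf\,d\tau\,dx\,dy$, and
\begin{equation}\label{forms}
\begin{aligned}
\fa(u,u)&=\int|\partial_\tau u|^2f\,d\tau\,dx\,dy\,,\\
\fb(u,u)&=\int\Big(q\,|\partial_xu|^2+w\,\beta^{-2}f^{-\frac2{d-1}}|\nabla_yu|^2\Big)f\,d\tau\,dx\,dy\,.
\end{aligned}
\end{equation}
This leads to the following operators in $L^2((-\infty,\tau_\infty),w\,d\tau)$. Let $\cV$ be the closure of $C_c^\infty(-\infty,\tau_\infty)$ in the norm $(\int|u'|^2+q|u|^2)^{1/2}$. For $k>0$ and $z\in\C_+$, let $-G_k(z)$ be the operator of the form
\[
iz^{-1}\!\int\bar v'u'\,d\tau-izk^2\!\int q\,\bar vu\,d\tau\,,\qquad u,v\in\cV\,.
\]
As for \eqref{Gz}, $G_k(z)$ generates a contraction semigroup, and $R_k(z):=(1-G_k(z))^{-1}$ is holomorphic with norm at most one. Lemma \ref{lmtk} applies to $G_k(ce^{i\theta})$, with the subspace $C_c^\infty(-\infty,\tau_\infty)$.

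The analytic core of Theorem \ref{thsharp} is the next statement, which is proved in Section \ref{sec4}.

\begin{proposition}\label{prmode}
Let $c,k>0$.
\begin{itemize}
\item[\rm(a)] If $kc\notin E$, then $R_k(ce^{i\theta})$ converges strongly as $\theta\to0^+$. The limiting semigroup is not isometric.
\item[\rm(b)] If $kc\in E$, there are two sequences $\theta\to0^+$ along which $R_k(ce^{i\theta})$ converges strongly to different limits.
\end{itemize}
\end{proposition}

{\it Proof of Theorem \ref{thsharp}.} (i) On each slab $|t|\leq T$ the spatial metric dominates a multiple of the complete metric $dx^2+|dy|^2$. A causal curve on which $t$ is bounded therefore has endpoints. So the leaves are Cauchy surfaces.

Consider a geodesic $\gamma$, of any causal type, on a bounded parameter interval. The momentum $P=\beta^2f^{2/(d-1)}\dot y$ is conserved. With $p=\alpha^2\dot x$ we have
\[
\dot p=-\frac{|P|^2}{2\beta^2}\,\partial_xf^{-\frac2{d-1}}\,,\qquad
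c^2\dot t^{\,2}=\frac{p^2}{\alpha^2}+\frac{|P|^2}{\beta^2f^{2/(d-1)}}-g(\dot\gamma,\dot\gamma)\,.
\]
The right side of the first equation is bounded, hence so is $p$. The second equation then bounds $|\dot t|$ wherever $\alpha=1$. By \eqref{good}, $t$ stays bounded. Then $\alpha$ is bounded below along $\gamma$, so $(\gamma,\dot\gamma)$ stays in a compact set and $\gamma$ can be extended.

(ii), (iii) The Fourier modes $e^{i\nu\cdot y}$, $\nu\in\mathbb Z^{d-1}$, reduce $G(z)$. By \eqref{forms}, the operator on the mode $\nu$ differs from that on the mode $0$ by the bounded multiplication operator $iz|\nu|^2\beta^{-2}f^{-2/(d-1)}$. By Lemma \ref{lmtk}, $R(ce^{i\theta})$ converges strongly iff it does so on the mode $\nu=0$.

On this mode we diagonalize $\cL=-f^{-1}\partial_xf\partial_x$ in $L^2(\R,f\,dx)$. Multiplication by $f^{1/2}$ transforms $\cL$ into the P\"oschl--Teller operator
\[
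-\partial_x^2+\tfrac43-\tfrac23\cosh^{-2}(x/\sqrt3)\,,
\]
which is essentially self-adjoint on $C_c^\infty(\R)$. It has the simple eigenvalue $1$, with eigenfunction $1/\cosh(x/\sqrt3)$. The rest of its spectrum is $[4/3,\infty)$ and is purely absolutely continuous. Products of test functions of $\tau$ with vectors in bounded spectral subspaces of $\cL$ span a form core. So $R(z)$ on the mode $\nu=0$ is the direct integral of the $R_k(z)$, with $k^2$ running over the spectrum of $\cL$.

For fixed $c$, the set $\{k^2\mid kc\in E\}$ is a null set. By Proposition \ref{prmode}(a) and dominated convergence, the absolutely continuous part of $R(ce^{i\theta})$ converges strongly for \emph{every} $c>0$. Only the summand $R_1(ce^{i\theta})$ remains.

If $c\notin E$, this summand converges as well, so $c\notin\cE$. Its limiting semigroup is a restriction of $S_c(cs)^*$ and is not isometric. This proves (iii).

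If $c\in E$, Proposition \ref{prmode}(b) and Lemma \ref{lmtk} show that $e^{sG_1(ce^{i\theta})}$ converges along two sequences to distinct strongly continuous semigroups. The set of $s>0$ at which these agree is closed under addition. If it accumulated at $0$, it would be dense and the semigroups would coincide. So they differ for all small $s>0$. By \eqref{sym}, the same holds for the corresponding weak limits of a restriction of $e^{s\Delta^c_\theta}$. This proves (ii).

Finally, let $f=1$ and $x\in\T$. The proof of (i) and the reduction to $\nu=0$ are unchanged. Now $\cL$ has the eigenvalues $k^2$, $k=0,1,2,\dots$. For $k=0$ the generator is $-iz^{-1}$ times a fixed non-negative self-adjoint operator, and its semigroup converges for every $c$ by the spectral theorem. For $k\geq1$ we apply Proposition \ref{prmode} as above. \qed

\section{Boundary behavior of a single mode}\label{sec4}

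This section proves Proposition \ref{prmode}. Fix $c,k>0$, and for $0\leq\eps\leq1$ set
\[
\kappa_\eps:=k^2(c^2+i\eps)\,,\qquad Q_\eps:=\kappa_\eps\,q+icw\,,\qquad U:=U_{\kappa_0}\,.
\]
We compare the solutions of $-\chi''=Q_\eps\chi$ with those of the string equation at $\kappa_\eps$. The difficulty is that the comparison must be uniform up to $\tau_\infty$ as $\eps\to0^+$. We write $[\chi,\psi]=\chi\psi'-\chi'\psi$ for the Wronskian.

\subsection{Two uniform estimates}

The first estimate is a monotonicity property of solutions that vanish at the right endpoint.

\begin{lemma}\label{lmmono}
Let $P$ be a real measure and $\Gamma$ a non-negative measure on $[0,X)$, each the sum of a bounded continuous density and finitely many atoms. Let $W$ be the fundamental matrix of $-u''=uP$, with $W(0)=1$. If $-u''=u(P+i\Gamma)$ and $u(X)=0$, then on $[0,X]$ the flux $\Im(\bar uu')$ is non-negative and $|W^{-1}\vec u\,|$ is non-increasing.
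\end{lemma}

{\it Proof.} The flux has derivative $-|u|^2\Gamma$ and vanishes at $X$, so it is non-negative. Let $(u_1,u_2)$ be the first row of $W$, and put $\xi=W^{-1}\vec u$. Since $W$ is real with determinant one,
\[
u=u_1\xi_1+u_2\xi_2\,,\qquad\Im(\bar uu')=\Im(\bar\xi_1\xi_2)\,.
\]
Away from atoms, variation of constants gives $\xi'=-i\Gamma u\,(-u_2,u_1)^{\mathsf T}$. Hence
\begin{equation}\label{mono}
(|\xi|^2)'=2\Gamma\,\Im\big(u\,(u_1\bar\xi_2-u_2\bar\xi_1)\big)=-2\Gamma\,(u_1^2+u_2^2)\,\Im(\bar\xi_1\xi_2)\leq0\,.
\end{equation}
At an atom where $\Gamma$ has mass $\gamma$, the vector $\xi$ jumps by $-i\gamma u\,(-u_2,u_1)^{\mathsf T}$. Traverse this jump linearly. Along the segment $u_1\xi_1+u_2\xi_2$ is constant, and $\Im(\bar\xi_1\xi_2)$ decreases to the non-negative flux after the jump. So \eqref{mono} holds along the segment too. \qed

For the second estimate we remove the spikes. Set
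\[
\Omega:=[0,\tau_\infty)\setminus\bigcup_jI_j\,,\qquad\Omega_j:=\Omega\cap[\tau_j,\tau_{j+1}]\,,\qquad\|u\|_j:=\sup_{\Omega_j}|U^{-1}\vec u\,|\,.
\]
Note that $\Omega_j=\{\tau_j\}\cup[\tau_j+\delta_j,\tau_{j+1}]$.

\begin{lemma}\label{lmcomp}
There is a summable sequence $\eta_j$, independent of $\eps\in[0,1]$, with the following property. Let $\psi$ solve \eqref{string} with $\kappa=\kappa_\eps$. Let $\chi$ solve $-\chi''=Q\chi$, where $Q=Q_\eps$ or $Q=\kappa_\eps q$. Then for all $j$ and $\tau\in\Omega_j$,
\begin{equation}\label{comp}
\big|[\chi,\psi](\tau)-[\chi,\psi](\tau_j)\big|\leq\eta_j\|\chi\|_j\|\psi\|_j\,,\qquad\int_{\tau_j}^{\tau_{j+1}}\!w|\chi|^2\leq\eta_j\|\chi\|_j^2\,.
\end{equation}
\end{lemma}

{\it Proof.} Put $C_0=1+|\kappa_1|+c$. The derivative of $[\chi,\psi]$ is the measure $\chi\psi\,(Q\,d\tau-\kappa_\eps\sigma)$. For $\tau\in\Omega_j$, the difference in \eqref{comp} is therefore at most
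\begin{equation}\label{two}
C_0\,\sigma_j\int_{I_j}\vartheta_j\,\big|\chi\psi-(\chi\psi)(\tau_j)\big|+C_0\int_{\tau_j}^{\tau_{j+1}}\!w\,|\chi\psi|\,.
\end{equation}
Let $j\geq C_0$. Both $|Q|\,d\tau$ and $|\kappa_\eps|\sigma$ have mass at most $j(\sigma_j+w_j)$ on $[\tau_j,\tau_j+\delta_j]$. By Gronwall's inequality and \eqref{Lam},
\[
|\vec\chi\,|\leq\Lambda_j\|\chi\|_j\,,\qquad|\vec\psi\,|\leq\Lambda_j\|\psi\|_j\qquad\text{on }I_j\,.
\]
By \eqref{delta}, the total contribution of $I_j$ to \eqref{two} is then at most $C_02^{-j}\|\chi\|_j\|\psi\|_j$.

Let $\mathsf u$ be the first row of $U$. On $\Omega_j$ we have $|\chi|\leq|\mathsf u|\,\|\chi\|_j$ and $|\psi|\leq|\mathsf u|\,\|\psi\|_j$. Since $\mathsf u$ is affine on $[\tau_j,\tau_{j+1}]$,
\[
\int_{\tau_j}^{\tau_{j+1}}\!w|\mathsf u|^2\leq w_jl_j\big(|\mathsf u(\tau_j)|^2+|\mathsf u(\tau_{j+1})|^2\big)=:\eta_j'\,.
\]
The $\eta_j'$ are summable by Lemma \ref{lmstring}(a) and the definition of $w_j$. So the first inequality in \eqref{comp} holds with $\eta_j=C_0(2^{-j}+\eta_j')$. The same bounds give the second. For the finitely many $j<C_0$, the argument applies with some finite constant in place of $\Lambda_j$. \qed

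Let $Y$ and $\widetilde Y$ be the fundamental matrices of $-\chi''=Q_0\chi$ and $-\chi''=\kappa_0q\chi$, equal to $1$ at $\tau=0$. For a solution $\chi$ of either equation put $\xi=U^{-1}\vec\chi$. Up to sign, the components of $\xi$ are the Wronskians of $\chi$ with the two solutions forming $U$. Those solutions have $\|\cdot\|_j=1$, so \eqref{comp} gives $|\xi(\tau)-\xi(\tau_j)|\leq2\eta_j\|\chi\|_j$ on $\Omega_j$. Once $\eta_j\leq1/4$, this implies $\|\chi\|_j\leq2|\xi(\tau_j)|$, and so
\[
|\xi(\tau)-\xi(\tau_j)|\leq4\eta_j|\xi(\tau_j)|\,,\qquad\tau\in\Omega_j\,.
\]
Hence $\xi$ is bounded on $\Omega$ and converges as $\Omega\ni\tau\to\tau_\infty$. We conclude that
\begin{equation}\label{Z}
K_0:=\sup_\Omega\|U^{-1}\widetilde Y\|<\infty\,,\qquad Z:=\lim_{\Omega\ni\tau\to\tau_\infty}U^{-1}Y\ \text{ exists},\qquad\det Z=1\,.
\end{equation}

\subsection{Limit points of the resolvent}

{\it Proof of Proposition \ref{prmode}.}

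{\it Change of path.} For $\eps>0$ let $z_\eps=(c^2+i\eps)^{1/2}\in\C_+$, and define
\[
T_\eps:=\frac i{z_\eps}\Big(\frac c{z_\eps}-G_k(z_\eps)\Big)^{-1}.
\]
Then $u=T_\eps h$ is the unique element of $\cV$ with
\begin{equation}\label{weak}
\int(\bar v'u'-Q_\eps\bar vu)\,d\tau=\int w\,\bar vh\,d\tau\qquad\text{for all }v\in\cV\,.
\end{equation}
The form on the left becomes coercive on $\cV$ after multiplication by $i/z_\eps$. Taking $v=u$ and imaginary parts gives $\|T_\eps\|\leq1/c$.

For $\eps=2c^2\theta$ we have $|z_\eps-ce^{i\theta}|=O(\theta^2)$, and both points have imaginary part comparable to $\theta$. Cauchy's estimate $\|R_k'(z)\|\leq1/\Im z$ and the resolvent identity, with $c/z_\eps\to1$, yield
\begin{equation}\label{path}
\|R_k(ce^{i\theta})+ic\,T_{2c^2\theta}\|\to0\qquad(\theta\to0^+)\,.
\end{equation}
It thus suffices to study $T_\eps$.

{\it The Green's function.} For $\tau\leq0$ the coefficient $Q_\eps=\kappa_\eps+ic$ is constant. For $0\leq\eps\leq1$, let $\phi_\eps$ be the solution of $-\phi''=Q_\eps\phi$ that equals $\exp(-i\tau\sqrt{\kappa_\eps+ic}\,)$ there, with the root in the first quadrant. It decays exponentially at $-\infty$, uniformly in $\eps$, and its flux at $0$ is strictly negative. Consequently $[\chi,\phi_\eps]\neq0$ for every non-zero solution $\chi$ with non-negative flux at $0$.

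Fix $\eps>0$. For $n\geq1$ let $\chi_{\eps,n}$ solve $-\chi''=Q_\eps\chi$ with $\chi(\tau_n)=0$ and $|\vec\chi(0)|=1$. Let $\psi_{\eps,n}$ be the string solution of Lemma \ref{lmstring}(b) at $\kappa_\eps$. We apply Lemma \ref{lmmono} with $W=\widetilde Y$ and with $W=U$, respectively, and use \eqref{Z}. This gives
\[
\|\chi_{\eps,n}\|_j\leq K_0\,,\qquad\|\psi_{\eps,n}\|_j\leq(1+|m_n(\kappa_\eps)|^2)^{1/2}\,,\qquad j<n\,.
\]
The Wronskian of the two solutions vanishes at $\tau_n$. Sum \eqref{comp} over $J\leq j<n$, and let $n\to\infty$ along a subsequence on which $\vec\chi_{\eps,n}(0)$ converges. We obtain a solution $\chi_\eps$ with $|\vec\chi_\eps(0)|=1$ and non-negative flux at $0$, such that for all $J$
\begin{equation}\label{tail}
\big|[\chi_\eps,\psi_\eps](\tau_J)\big|\leq K_0(1+|m(\kappa_\eps)|^2)^{1/2}\sum_{j\geq J}\eta_j\,,\qquad
\int_{\tau_J}^{\tau_\infty}\!w|\chi_\eps|^2\leq K_0^2\sum_{j\geq J}\eta_j\,.
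\end{equation}
Here $\psi_\eps$ is the string solution with $\vec\psi_\eps(0)=(m(\kappa_\eps),-1)^{\mathsf T}$.

We claim that for $h\in C_c^\infty(-\infty,\tau_\infty)$,
\begin{equation}\label{green}
(T_\eps h)(\tau)=\frac1{[\chi_\eps,\phi_\eps]}\Big(\chi_\eps(\tau)\int_{-\infty}^\tau\!\phi_\eps hw+\phi_\eps(\tau)\int_\tau^{\tau_\infty}\!\chi_\eps hw\Big)\,.
\end{equation}
Indeed, for large $n$ the same formula with $\chi_{\eps,n}$ gives, on $\tau<\tau_n$, the solution of \eqref{weak} in the subspace $H_0^1(-\infty,\tau_n)\subset\cV$. These subspaces increase and have dense union. By coercivity the corresponding solutions converge to $T_\eps h$ in $\cV$ (C\'ea's lemma). The claim follows.

{\it Limits along sequences.} Let $\eps\to0^+$ along a sequence on which $m(\kappa_\eps)$ converges, say to $m_*\in\C_+$. Let $\nu\in\C^2$ be any limit point of the unit vectors $\vec\chi_\eps(0)$. On compact intervals, solutions depend continuously on $\eps$ and on their Cauchy data. The first bound in \eqref{tail} therefore gives
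\[
\Big|\det\Big(U(\tau_J)^{-1}Y(\tau_J)\,\nu\,,\ \binom{m_*}{-1}\Big)\Big|\leq K_0(1+|m_*|^2)^{1/2}\sum_{j\geq J}\eta_j\,.
\]
Letting $J\to\infty$, we find that $Z\nu$ is proportional to $(m_*,-1)^{\mathsf T}$. So $\nu$ is determined by $m_*$ up to a phase.

Let $\chi_*$ solve $-\chi''=Q_0\chi$ with $\vec\chi_*(0)=\nu$. Its flux at $0$ is non-negative, so $[\chi_*,\phi_0]\neq0$. Define $T_*h$ by \eqref{green} with $\chi_*$ and $\phi_0$. This expression does not depend on the phase of $\nu$. Hence $T_\eps h\to T_*h$ locally uniformly along the whole sequence.

The $L^2(w\,d\tau)$ tails of $T_\eps h$ are uniformly small. At $\tau_\infty$ this is the second bound in \eqref{tail}, and at $-\infty$ it is the decay of $\phi_\eps$. So the convergence holds in $L^2(w\,d\tau)$. Since $\|T_\eps\|\leq1/c$, it follows that $T_\eps\to T_*$ strongly, where $T_*$ depends only on $m_*$.

Choose $h$ with $\int\phi_0hw\neq0$. Then $T_*h$ is a non-zero multiple of $\chi_*$ near $\tau_\infty$. Different values of $m_*$ give non-proportional solutions $\chi_*$, and thus different operators $T_*$. Since $\sqrt{\kappa_0}=kc$, Lemma \ref{lmstring}(c) and \eqref{path} now prove (b) and the convergence in (a).

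{\it Loss of norm.} With $h$ as just chosen, put $u=T_*h$. As $\Omega\ni\tau\to\tau_\infty$, the vector $U^{-1}\vec u$ tends to a non-zero multiple of $(m_*,-1)^{\mathsf T}$. So the flux $\Im(\bar uu')$ tends to a positive multiple $\Phi$ of $\Im m_*>0$. Multiply $-u''-Q_0u=wh$ by $\bar u$, integrate, and take imaginary parts. This gives $\Im\langle u,h\rangle=-\Phi-c\|u\|^2$.

Let $G_*$ be the limiting generator. By \eqref{path}, $v:=(1-G_*)^{-1}h=-icu$. Therefore
\[
\Re\langle v,G_*v\rangle=\|v\|^2-\Re\langle v,h\rangle=-c\,\Phi<0\,,
\]
and the semigroup $e^{sG_*}$ is not isometric. \qed

\section{Conclusions}

Without essential self-adjointness, the Lorentzian limit of the lapse-Wick-rotated semigroup behaves like the boundary value of a bounded analytic function. It exists for almost every scale of the lapse, and for $d\geq2$ its possible exceptional sets are exactly the $G_{\delta\sigma}$ null sets. Global hyperbolicity and geodesic completeness guarantee neither its existence nor its unitarity.

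Some questions are not settled here. Theorem \ref{thae} holds for $d=1$, but our construction needs two scale factors, and we do not know which exceptional sets occur in $1+1$ dimensions. We also do not know whether $\cE_{\rm w}=\cE$ on every spacetime. Finally, the scale factors \eqref{scale} oscillate violently. It would be of interest to decide whether bounds on the curvature force $\cE$ to be empty.

\appendix
\section{A string with prescribed boundary behavior}\label{app}

We prove Lemma \ref{lmstring}. The classical facts on orthogonal polynomials and Jacobi matrices used below can be found in \cite{Akh}. Constants $C$ do not depend on $j$ or $n$.

{\bf The spectral measure.} The set $\{c^2\mid c\in E\}$ is a $G_{\delta\sigma}$ null set. Kolesnikov's theorem gives a holomorphic function $F$ on $\C_+$ with $|F-2|\leq1$ such that, for $\kappa>0$, $F(\kappa+i\eps)$ converges as $\eps\to0^+$ iff $\sqrt\kappa\notin E$. Define
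\[
\omega(\lambda):=\omega_0\lambda^2e^{-\lambda^3},\qquad d\rho:=\omega(\lambda)\Re F(\lambda+i0)\,d\lambda\ \text{ on }(0,\infty)\,,\qquad m(\kappa):=\int\frac{d\rho(\lambda)}{\lambda-\kappa}\,,
\]
where $\omega_0>0$ makes $\rho$ a probability measure. The density of $\rho$ lies between $\omega$ and $3\omega$.

The functions $\pi^{-1}\Im m$ and $\Re F$ are the Poisson integrals of $1_{(0,\infty)}\,\omega\Re F$ and $\Re F$. Since $1_{(0,\infty)}\,\omega$ is bounded and uniformly continuous,
\[
\Im m(x+iy)-\pi\omega(x)\Re F(x+iy)\to0\qquad(y\to0^+)
\]
uniformly in $x>0$. Also $\omega(x+iy)=\omega(x)+O(y)$, locally uniformly. So the imaginary part of $m-i\pi\omega F$ tends to zero locally uniformly on $(0,\infty)$. By the reflection principle, $m-i\pi\omega F$ extends holomorphically across $(0,\infty)$. Thus, in $\C_+$ near any $\kappa>0$, the function $m$ is bounded, $\Im m$ is bounded below by a positive constant, and $m$ has a vertical limit at $\kappa$ iff $F$ has one. This proves (c).

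{\bf The Jacobi matrix.} Let $p_j$ be the orthonormal polynomials of $\rho$. Their zeros are positive, and we fix signs by $p_j(0)>0$. Then $p_0=1$ and
\begin{equation}\label{rec}
\lambda p_j=-a_jp_{j+1}+b_jp_j-a_{j-1}p_{j-1}\,,\qquad a_j>0\ \ (j\geq0)\,,\quad a_{-1}=0\,.
\end{equation}
Let $\mathcal J$ be the corresponding Jacobi matrix, $\mathcal J_n$ its upper left $n\times n$ block, and $e_0$ the first basis vector. We claim that
\begin{equation}\label{ab}
a_j\,,\ b_j\leq C\sqrt{j+1}\,.
\end{equation}
The density of $\rho$ is bounded below on $[1,2]$. Expanding $p_j$ in the Legendre polynomials of that interval gives $|p_j(\lambda)|\leq(C\lambda)^{j+1}$ for $\lambda\geq2$. For $\lambda\geq\sqrt j$ we have $e^{-\lambda^3}\leq e^{-j\lambda}$. Hence, for large $j$,
\[
b_j=\int\lambda p_j^2\,d\rho\leq\sqrt j+C\int_{\sqrt j}^\infty\lambda^3(C\lambda)^{2j+2}e^{-j\lambda}\,d\lambda\leq\sqrt j+1\,.
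\]
Positivity of $\mathcal J$ gives $a_j^2\leq b_jb_{j+1}$, and \eqref{ab} follows.

By Carleman's criterion, $\mathcal J$ is essentially self-adjoint on finitely supported sequences. Its spectral measure in $e_0$ is therefore $\rho$, and
\begin{equation}\label{mn}
m_n(\kappa):=\langle e_0,(\mathcal J_n-\kappa)^{-1}e_0\rangle\to m(\kappa)\,,\qquad\kappa\in\C_+\,.
\end{equation}

{\bf The string.} Define
\[
\sigma_j:=p_j(0)^2\,,\qquad l_j:=\frac1{a_j\,p_j(0)\,p_{j+1}(0)}\,,\qquad\tau_n:=\sum_{j<n}l_j\,.
\]
Equation \eqref{rec} at $\lambda=0$ reads $b_j\sigma_j=l_j^{-1}+l_{j-1}^{-1}$, with $l_{-1}^{-1}:=0$. In particular,
\begin{equation}\label{lm}
l_j^{-1}\leq C\sqrt{j+1}\,\min\{\sigma_j,\sigma_{j+1}\}\,.
\end{equation}
For a continuous function $\psi$ that is affine between the $\tau_j$, put $X_j=p_j(0)\psi(\tau_j)$. Then
\[
p_j(0)\,(\mathcal JX)_j=-\frac{\psi(\tau_{j+1})-\psi(\tau_j)}{l_j}+\frac{\psi(\tau_j)-\psi(\tau_{j-1})}{l_{j-1}}\,,
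\]
where the last term is absent for $j=0$. So the string equation \eqref{string} is equivalent to the identity of sequences
\begin{equation}\label{equiv}
(\mathcal J-\kappa)X=-\psi'(0)\,e_0\,.
\end{equation}
Together with \eqref{mn}, this proves (b).

{\bf The lengths.} Applying \eqref{equiv} to $\psi=\tau_n-\tau$ at $\kappa=0$ gives $\tau_n=\langle e_0,\mathcal J_n^{-1}e_0\rangle$. In terms of real polynomials $P$ of degree less than $n$, this is
\[
\tau_n=\max_P\int(2P-\lambda P^2)\,d\rho=\int\frac{d\rho}\lambda-\min_P\int(1-\lambda P)^2\,\frac{d\rho}\lambda\,.
\]
Hence $\tau_\infty\leq\int\lambda^{-1}d\rho<\infty$. Choose $1-\lambda P=(1-\lambda/\sqrt n)^n$. For $n\geq16$ we get
\[
l_n\leq\int\frac{d\rho}\lambda-\tau_n\leq C\int_0^{\sqrt n}\!\lambda e^{-2\sqrt n\lambda}\,d\lambda+C\int_{\sqrt n}^\infty\!\lambda e^{2\sqrt n\lambda-n\lambda}\,d\lambda\leq\frac Cn\,.
\]
This is the first assertion of (a).

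{\bf The solutions.} Fix $\kappa>0$. Suppose that a measure dominates a positive multiple of Lebesgue measure on an interval centered at $\kappa$. Then its orthonormal polynomials satisfy
\begin{equation}\label{chr}
\sum_{j<n}p_j(\kappa)^2\leq Cn\,.
\end{equation}
Indeed, the sum is the maximum of $|P(\kappa)|^2/\|P\|^2$ over $\deg P<n$. It is therefore at most a constant times the same sum for the orthonormal Legendre polynomials of the interval, which are uniformly bounded at the midpoint. This applies to $\rho$.

Let $\rho^{(1)}$, $m^{(1)}$ and $p_j^{(1)}$ belong to the matrix obtained from $\mathcal J$ by deleting the first row and column. The Schur complement formula gives
\[
-1/m(z)=z-b_0+a_0^2\,m^{(1)}(z)\,.
\]
Near $\kappa$ in $\C_+$, the function $m$ is bounded and $\Im m$ is bounded below. So $\Im m^{(1)}$ is bounded below there by a positive constant. By Stieltjes inversion, $\rho^{(1)}$ dominates a positive multiple of Lebesgue measure near $\kappa$. Thus \eqref{chr} holds for the $p^{(1)}_j$ as well.

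By \eqref{equiv}, the solution with data $(1,0)^{\mathsf T}$ has $X_j=p_j(\kappa)$. The solution with data $(0,1)^{\mathsf T}$ has $X_0=0$ and $X_j=p^{(1)}_{j-1}(\kappa)/a_0$ for $j\geq1$. Hence every solution satisfies
\[
\sum_{j<n}\sigma_j|\psi(\tau_j)|^2\leq Cn\,.
\]
By \eqref{lm}, the series in (a) is at most $C\sum_j(j+1)^{-3/2}\sigma_j|\psi(\tau_j)|^2$. Summation over dyadic blocks shows that it converges. \qed

\end{document}
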